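# BERTINI THEOREMS FOR HECKE TRANSLATES AND SPECIAL SUBVARIETIES

Claude

*Autonomous unpublished manuscript*

We prove that a ramified cover of a Shimura variety stays irreducible over almost all Hecke translates of a subvariety, and over almost all special subvarieties. For covers of a torus, with cosets of subtori in place of these subvarieties, such theorems are due to Zannier ([Z]) and to Fuchs, Mantova and Zannier ([FMZ]). To my knowledge the problem for Shimura varieties was open, although I have not seen it stated as a conjecture. The classical Bertini theorems do not apply, since the subvarieties concerned form countable families and are often rigid.

The main theorem is the following. Let $S$ be a connected Shimura variety whose adjoint group is $\mathbf Q$-simple, let $X\to S$ be a finite cover with no étale subcover, and let $W\subset S$ be a Hodge generic subvariety of positive dimension. Then the inverse image in $X$ of a Hecke translate of $W$ is *irreducible*, with only *finitely many* exceptions.

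One application is a Hilbert irreducibility theorem along isogeny classes over function fields. Among the abelian varieties isogenous to a given non-constant Hodge generic one, all but finitely many have an irreducible fibre in $X$ over their own field of definition. This is a counterpart of the theorems of [DZ] and [Z] on torsion points.

We also treat special subvarieties. For instance, all but finitely many Noether–Lefschetz divisors stay irreducible in such a cover of an orthogonal Shimura variety.

The closest earlier results on Shimura varieties are the equidistribution theorems of [COU], [CU] and [TT]. They produce points where the subvarieties meet the branch divisor. Transverse points of this kind give one conjugate of each local monodromy element, which is enough for abelian covers but not in general. The new step is to show that the monodromy group of a general translate is a *normal* subgroup. It relies on the theorems of Benoist–Quint and Ratner on orbit closures.

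The exceptional sets are not effective, and I do not obtain Hilbert irreducibility over number fields. The case where $X\to S$ is not surjective also remains open; §7 contains a conjecture about it.

**1. Conventions and background**

All varieties are complex.

(1.1) Let $D=D_1\times\dots\times D_r$ be a bounded symmetric domain, written as a product of irreducible ones. Let $G=G_1\times\dots\times G_r$ be the neutral component of its automorphism group. It is semisimple, with trivial centre and no compact factor. Let $\Gamma\subset G$ be a torsion-free arithmetic lattice. The quotient $S=\Gamma\backslash D$ is a smooth quasi-projective variety ([BB]), and holomorphic maps from smooth varieties to $S$ are algebraic ([B2]).

We set $M=\Gamma\backslash G$, on which $G$ acts on the right. For $y\in D$, the map $M\to S$ given by $\Gamma g\mapsto\Gamma gy$ is a principal bundle under the stabilizer $K_y$, which is compact and connected.

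(1.2) We fix a dense Zariski open set $U\subset S$ and a connected Galois étale cover $\varpi:P\to U$ with finite group $F$. The kernel of the surjection $\pi_1(U)\to\pi_1(S)$ is normally generated by the meridians of the divisorial components of $S-U$. Its image in $F$ is a normal subgroup $I$, the *inertia group*.

(1.3) Let $T$ be a connected complex manifold and $\phi:T\to S$ a holomorphic map whose image meets $U$. Then $T^0=\phi^{-1}(U)$ is connected. The stabilizers in $F$ of the components of $T^0\times_UP$ form a conjugacy class of subgroups, the *monodromy groups* of $\phi$. If $\phi$ lifts to $D$, they are contained in $I$.

We say that $\phi$ is *full* if its image meets $U$ and its monodromy groups contain $I$. If a composite $T'\to T\to S$ is full, so is $\phi$.

(1.4) A *cover* of $S$ is a finite surjective morphism $f:X\to S$, with $X$ irreducible and normal. When a cover is given, we take for $U$ an open set over which $f$ is étale, and for $P$ the Galois closure of $f^{-1}(U)$. We say that $f$ is *genuinely ramified* if it factors through no étale cover of $S$ of degree $>1$. This is the analogue of the pull-back condition of [Z].

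In that case $I$ is transitive on a fibre of $f$. Indeed, the set of its orbits defines a connected étale cover of $S$, through which $f$ factors because $X$ is normal.

It follows that *if $f$ is genuinely ramified and $\phi$ is full, then $X\times_ST$ is irreducible*. Its part over $T^0$ is a connected manifold, and this part is dense because $f$ is an open map.

(1.5) Let $W$ be a smooth irreducible variety and $u:W\to S$ a morphism. Lift $u$ to a map $\iota:\tilde W\to D$ on the universal cover, equivariant for a homomorphism $\theta:\pi_1(W)\to\Gamma$. We say that $u$ is *generic* if the finitely generated group $\Delta=\theta(\pi_1(W))$ is Zariski dense in $G$.

Suppose that $S$ is a connected Shimura variety with $\mathbf Q$-simple adjoint group. Then $\Gamma$ is irreducible, and every non-constant $u$ whose image lies in no proper special subvariety is generic ([A], th. 1).

For $\gamma$ in the commensurator of $\Gamma$, the subgroup $\theta^{-1}(\gamma^{-1}\Gamma\gamma)$ has finite index in $\pi_1(W)$. It defines a connected étale cover $W_\gamma\to W$, and $\gamma\iota$ induces a morphism $u_\gamma:W_\gamma\to S$. These morphisms are the *Hecke translates* of $u$. They depend only on the coset $\Gamma\gamma$.

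(1.6) A subset of a real manifold will be called *thin* if it lies in a countable union of submanifolds of codimension $\ge2$. In a connected manifold, the complement of a closed thin set is dense and connected, since a path in general position misses all these submanifolds.

**2. Orbit closures**

We collect here the results from homogeneous dynamics that will be used.

**Theorem 2.1.** (Benoist–Quint; [BQ1], and [BQ2], cor. 1.8) – *Assume that $\Gamma$ is irreducible, and let $\Delta$ be a Zariski dense subgroup of $G$. Every infinite $\Delta$-invariant subset of $M$ is dense.*

**Corollary 2.2.** – *If moreover $\Delta$ is finitely generated, the points of $M$ whose $\Delta$-orbit is not dense form a countable set.*

**Proof.** Such a point has a finite orbit, so it is fixed by a normal subgroup $\Delta'$ of finite index in $\Delta$. There are countably many such subgroups. The fixed set of $\Delta'$ is closed and $\Delta$-invariant. It is not all of $M$: otherwise the infinite group $\Delta'$ would lie in the intersection of the conjugates of $\Gamma$, which is discrete and normal, hence trivial. By the theorem, this fixed set is finite. ∎

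**Theorem 2.3.** (Ratner; [R1], [R2], see also [DM], §2) – *Let $H\subset G$ be a connected semisimple subgroup without compact factor. There is a countable set $\mathcal L$ of closed connected subgroups of $G$ such that the closure of each orbit $\Gamma gH$ is $\Gamma Lg$, for some $L\in\mathcal L$ containing $gHg^{-1}$. This closure is the support of a probability measure which is invariant and ergodic under a unipotent one-parameter subgroup.*

**Corollary 2.4.** – *If $H$ projects non-trivially to each $G_j$, the points of $M$ whose $H$-orbit is not dense form a thin set.*

**Proof.** Let $L\in\mathcal L$ be different from $G$, with Lie algebra $\mathfrak l$. The set
$$X_L=\{g\in G\mid \mathrm{Ad}(g)\mathfrak h\subset\mathfrak l\}$$
is real analytic, hence a countable union of submanifolds. It suffices to show that they have codimension $\ge2$.

Let $g\in X_L$ and put $\mathfrak h'=\mathrm{Ad}(g)\mathfrak h$. After right translation by $g^{-1}$, the tangent vector at $g$ of any curve in $X_L$ lies in
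$$\mathfrak n=\{v\in\mathfrak g\mid[v,\mathfrak h']\subset\mathfrak l\}.$$
Now $\mathfrak n/\mathfrak l$ is the space of invariants of the semisimple algebra $\mathfrak h'$ in $\mathfrak g/\mathfrak l$. By complete reducibility, $\mathfrak g/\mathfrak n$ has no non-zero invariants, so its dimension is not $1$.

Suppose that $\mathfrak n=\mathfrak g$. Then $\mathfrak l$ contains $\mathfrak m=[\mathfrak g,\mathfrak h']$. We have $\mathfrak g=\mathfrak z\oplus\mathfrak m$, where $\mathfrak z$ is the centralizer of $\mathfrak h'$, and $[\mathfrak z,\mathfrak m]\subset\mathfrak m$. The subalgebra generated by $\mathfrak m$ is therefore an ideal. It contains $\mathfrak h'$, so it is $\mathfrak g$ by hypothesis. This contradicts $L\neq G$. ∎

**Theorem 2.5.** (Mozes–Shah; [MS], th. 1.1 and its corollaries) – *Let $(\mu_n)$ be probability measures on $M$, each invariant and ergodic under a unipotent one-parameter subgroup, whose supports all meet a fixed compact set. After extraction of a subsequence, they converge to the invariant probability measure $\mu$ on a closed orbit of a closed subgroup. Moreover there are $g_n\to1$ in $G$ with $\mathrm{supp}(\mu_n)\,g_n\subset\mathrm{supp}(\mu)$.*

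A special subvariety of a Shimura variety is *strongly special* if it is defined by a semisimple $\mathbf Q$-subgroup of the adjoint group that lies in no proper parabolic $\mathbf Q$-subgroup.

**Theorem 2.6.** (Clozel–Ullmo; [CU]) – *Let $(Z_n)$ be strongly special subvarieties of a connected Shimura variety $S$, such that each proper special subvariety contains only finitely many of them. Their canonical probability measures converge to that of $S$. In particular, each non-empty open subset of $S$ meets $Z_n$ for all large $n$.*

**3. Monodromy of a general translate**

Let $T$ be a connected complex manifold and $\iota:T\to D$ a holomorphic map. Let $\Delta$ be a subgroup of $G$ such that, for each $\delta\in\Delta$, there is an automorphism $\tilde\delta$ of $T$ with $\iota\tilde\delta=\delta\iota$. For $x=\Gamma g\in M$, define
$$\phi_x:T\to S,\qquad \phi_x(t)=\Gamma g\,\iota(t).$$
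We then have $\phi_{x\delta}=\phi_x\tilde\delta$. Both of our theorems come from the next statement.

**Proposition 3.1.** – *Assume that:*

*(i) none of the composites $T\to D\to D_j$ is constant;*

*(ii) the points of $M$ whose $\Delta$-orbit is not dense form a thin set.*

*Then the set of $x\in M$ for which $\phi_x$ is full is open, non-empty and $\Delta$-invariant.*

**Proof.** For $t\in T$, set
$$M_t=\{(x,p)\in M\times P\mid\phi_x(t)=\varpi(p)\}.$$
By (1.1), $M_t$ is a principal bundle over $P$ with connected group, so it is a *connected* manifold. It is also a Galois cover, with group $F$, of the dense open set $M^0_t=\{x\mid\phi_x(t)\in U\}$.

For $(x,p)\in M_t$, let $N_t(x,p)\subset F$ be the stabilizer of the component of $\phi_x^{-1}(U)\times_UP$ that contains $(t,p)$. It is a monodromy group of $\phi_x$, and
$$N_t(x,\sigma p)=\sigma N_t(x,p)\,\sigma^{-1}\qquad(\sigma\in F).\tag{$*$}$$

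**Lemma 3.2.** – *For all $(x',p')$ close enough to $(x,p)$ in $M_t$, we have $N_t(x',p')\supset N_t(x,p)$.*

**Proof.** An element $\sigma$ lies in $N_t(x,p)$ exactly when there is a loop $c$ in $T$, based at $t$, such that $\phi_xc$ lies in $U$ and lifts to a path from $p$ to $\sigma p$. The loop is compact. Hence, for $x'$ near $x$, the loop $\phi_{x'}c$ still lies in $U$, and its lift starting at $p'$ ends at $\sigma p'$. Since $F$ is finite, finitely many loops suffice. ∎

Let $n(x)$ be the order of the monodromy groups of $\phi_x$, with $n(x)=0$ if the image of $\phi_x$ misses $U$. The function $n$ is $\Delta$-invariant and not identically zero. It is lower semicontinuous by the lemma. The set $\Omega$ on which it takes its maximum is therefore open, non-empty and $\Delta$-invariant. It contains every point with a dense orbit, so $M-\Omega$ is closed and thin by (ii).

Fix $t$. By (1.6), the inverse image $\Omega_t$ of $\Omega$ in $M_t$ is dense and connected. On $\Omega_t$ all the groups $N_t(x,p)$ have the same order. By the lemma they are locally constant there, hence equal to a single group $N_t$. As $\Omega_t$ is stable under $F$, formula $(*)$ shows that $N_t$ is *normal* in $F$.

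For two points $t,t'$, the set $\Omega\cap M^0_t\cap M^0_{t'}$ is non-empty. So $N_t$ and $N_{t'}$ are conjugate, hence equal. Write $N$ for this group. By the lemma and the density of the $\Omega_t$, every monodromy group of every $\phi_x$ is contained in $N$. Equality holds exactly when $x\in\Omega$.

Each $\phi_x$ lifts to $D$, so $N\subset I$. It remains to prove the reverse inclusion.

**Lemma 3.3.** – *Let $B$ be a divisorial component of $S-U$, and let $s\in B$ be a smooth point of $S-U$. There are $x\in M$ and $t\in T$ such that $\phi_x(t)=s$ and $\phi_x$ is transverse to $B$ at $t$.*

**Proof.** Let $y=(y_1,\dots,y_r)\in D$ lie over $s$. The tangent space to $B$ gives a hyperplane $E\subset T_yD$. Choose $j$ such that $E$ does not contain $T_{y_j}D_j$. By (i), there are a point $t\in T$ and a tangent vector $v$ at $t$ whose image in $D_j$ is non-zero. Choose $g\in G$ with $g\iota(t)=y$, and put $w=(g\iota)_*v$.

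The group $K_y\cap G_j$ acts irreducibly and non-trivially on $T_{y_j}D_j$, and trivially on the other summands of $T_yD$. The vectors $kw-w$, for $k$ in this group, therefore span $T_{y_j}D_j$. So $kw\notin E$ for some $k\in K_y$, and $x=\Gamma kg$ has the required property. ∎

With these $x$ and $t$, the boundary of a small disc through $t$, tangent to $v$, is sent by $\phi_x$ to a meridian of $B$. So $N$ contains a conjugate of the image of this meridian in $F$. This holds for every $B$, and $N$ is normal. By (1.2) we get $N=I$, so $\Omega$ is the set of $x$ for which $\phi_x$ is full. ∎

**4. Hecke translates**

We keep the notation of (1.5), and take $T=\tilde W$ in §3.

**Theorem 4.1.** – *Assume that $\Gamma$ is irreducible, and let $u:W\to S$ be a generic morphism. The points $x\in M$ for which $\phi_x$ is not full form a finite set. In particular, if $f:X\to S$ is a genuinely ramified cover, then $X\times_SW_\gamma$ is irreducible for all but finitely many cosets $\Gamma\gamma$.*

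**Remarks 4.2.** 1) Exceptions do occur. Let $W$ be a general complete intersection curve in the smooth locus of $X$, and let $u$ be the restriction of $f$. Then $u$ is generic, and $X\times_SW\to W$ has a section.

2) Étale subcovers have to be excluded. Take $W=S=\Gamma(3)\backslash\mathbf H$. Let $X$ be the triple cover defined by the matrices of $\Gamma(3)$ whose upper right entry is even. For every $n\ge1$, the translate associated with $\gamma=\mathrm{diag}(2n,1)$ lifts to $X$.

3) The proof does not use algebraicity of the translates. It also shows that $X\times_S\tilde W$ is irreducible for the transcendental maps $\phi_x$, again with finitely many exceptions.

**Proof of the theorem.** If $\tilde W\to D_j$ were constant, the image of $\Delta$ in $G_j$ would fix a point of $D_j$, and would not be Zariski dense. So (i) holds in proposition 3.1. Condition (ii) follows from corollary 2.2, since $\dim M\ge3$.

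The points $x$ for which $\phi_x$ is not full thus form a proper closed $\Delta$-invariant subset of $M$. It is finite by theorem 2.1.

Finally, $\phi_{\Gamma\gamma}$ is the composite of $\tilde W\to W_\gamma$ and $u_\gamma$. We conclude by (1.3) and (1.4). ∎

The theorem extends from finite groups to $\ell$-adic ones.

**Corollary 4.3.** – *Under the same hypotheses on $\Gamma$ and $u$, let $\rho:\pi_1(U)\to \mathrm{GL}_d(\mathbf Z_\ell)$ be a representation. Let $J$ be the closure of the image of the kernel of $\pi_1(U)\to\pi_1(S)$. For all but finitely many cosets $\Gamma\gamma$, the closure of the image of $\pi_1(u_\gamma^{-1}(U))$ contains $J$.*

**Proof.** The Frattini subgroup of the compact $\ell$-adic Lie group $J$ is open ([Se], §10.6). So it contains the kernel of reduction modulo $\ell^k$ on $J$, for some $k$. Apply the theorem to the cover $P$ defined by $\rho$ modulo $\ell^k$. When $\phi_{\Gamma\gamma}$ is full, the closure of the image of $\pi_1(\phi_{\Gamma\gamma}^{-1}(U))$ is a closed subgroup of $J$ that surjects onto the Frattini quotient. It is therefore $J$. ∎

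**5. Hilbert irreducibility in isogeny classes**

Let $k$ be the function field of a complex variety. A point $s\in S(k)$ is given by a morphism $u:W\to S$, where $W$ is a smooth model of $k$. Its *Hecke orbit* is the subset of $S(\bar k)$ obtained from the morphisms $u_\gamma$ and the $k$-embeddings $\mathbf C(W_\gamma)\to\bar k$.

**Theorem 5.1.** – *Let $S$ be a connected Shimura variety with $\mathbf Q$-simple adjoint group, and let $f:X\to S$ be a genuinely ramified cover of degree $d$. Let $s\in S(k)$ be non-constant and Hodge generic. For all but finitely many points $y$ of the Hecke orbit of $s$, the fibre $f^{-1}(y)$ is the spectrum of a field extension of $k(y)$ of degree $d$. The Galois group of this extension contains $I$.*

**Proof.** By (1.5), $\Gamma$ is irreducible and $u$ is generic. Each coset $\Gamma\gamma$ gives finitely many points $y$. By theorem 4.1, we may therefore assume that $y$ comes from a full translate $u_\gamma$.

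The fibre is then étale of degree $d$. Its Galois group over $\mathbf C(W_\gamma)$ is a monodromy group of $u_\gamma$, so it contains $I$. The same holds over the subfield $k(y)$, and $I$ is transitive by (1.4). ∎

**Remarks 5.2.** 1) Take for $S$ the moduli space of principally polarized abelian varieties of dimension $g$ with a symplectic level structure of level at least $3$. The Hecke orbit of a Hodge generic point $A$ then consists of all the points of $S(\bar k)$ that are isogenous to $A$.

2) The Prym map $\mathcal R_6\to\mathcal A_5$ has degree $27$ and monodromy group $W(E_6)$, and it is branched along a divisor ([Do], [FGSV]). On a level cover, $I$ is therefore a non-trivial normal subgroup of $W(E_6)$. It contains the simple subgroup of index $2$, which is transitive on the $27$ sheets. So, for all but finitely many fivefolds $y$ isogenous to a given non-constant Hodge generic one, the $27$ Prym structures on $y$ are conjugate over $k(y)$.

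**6. Special subvarieties**

In this section $\Gamma$ need not be irreducible. Let $D'\subset D$ be a complete totally geodesic complex submanifold. We call it *transverse* if none of the projections $D'\to D_j$ is constant. When $D$ is irreducible, this only means that $D'$ is not a point.

The transvections of $D'$ generate a connected semisimple subgroup $H\subset G$ without compact factor, which is transitive on $D'$. We use the notation of §3 with $T=D'$ and $\Delta=H$.

**Theorem 6.1.** – *Assume that $D'$ is transverse. Let $(x_n)$ be a sequence in $M$ such that each non-empty open subset of $S$ meets $\phi_{x_n}(D')$ for all large $n$. Then $\phi_{x_n}$ is full for all large $n$.*

**Proof.** Since $D'$ is transverse, $H$ projects non-trivially to each $G_j$. By corollary 2.4 and proposition 3.1, the set $\Omega$ of points $x$ for which $\phi_x$ is full is open, non-empty and $H$-invariant.

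Suppose, after extraction, that no $x_n$ lies in $\Omega$. The closure $Y_n$ of $x_nH$ then misses $\Omega$. Let $\mu_n$ be the measure on $Y_n$ given by theorem 2.3.

Choose $o\in D'$, and let $\pi:M\to S$ be the proper map $x\mapsto\phi_x(o)$. We have $\pi(x_nH)=\phi_{x_n}(D')$, so the $Y_n$ meet a fixed compact set for large $n$. By theorem 2.5, we may assume that $\mu_n$ converges to the invariant measure $\mu$ on a closed orbit $Y=xL$, and that $Y_ng_n\subset Y$ with $g_n\to1$. Each point of $S$ is a limit of points of the sets $\pi(Y_n)$. As $\pi$ is proper, we get $\pi(Y)=S$.

**Lemma 6.2.** – *We have $L=G$.*

**Proof.** Since $\pi(xL)=S$, countably many translates of the orbit $L^0o$ cover $D$. This orbit therefore has full dimension, and is open. Being a homogeneous Riemannian manifold, it is complete, so it is all of $D$.

Hence $G/L$ is compact. The group $L$ contains a lattice, so it is unimodular, and $G/L$ carries a finite invariant measure. By Borel's density theorem ([B1]), the Lie algebra of $L$ is an ideal of $\mathfrak g$. The only ideal that acts transitively on $D$ is $\mathfrak g$. ∎

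So $\mu$ has support $M$, and $\mu(\Omega)>0$. As $\Omega$ is open, $\mu_n(\Omega)>0$ for large $n$. This is a contradiction. ∎

A special subvariety is the image of some $D'$, and we call it transverse if $D'$ is.

**Corollary 6.3.** – *Let $S$ be a connected Shimura variety. There is a finite union $E$ of proper special subvarieties such that, for every transverse strongly special subvariety $Z\not\subset E$, the uniformization $D'\to Z\subset S$ is full. In particular, if $f:X\to S$ is a genuinely ramified cover, then $f^{-1}(Z)$ is irreducible for all these $Z$.*

**Proof.** We first check that the submanifolds $D'$ fall into finitely many $G$-orbits. The algebra $\mathfrak g$ has finitely many conjugacy classes of semisimple subalgebras ([Ri]). If $D'=Hy$, the Cartan involution at $y$ preserves $\mathfrak h$. Suppose that the involutions at $y$ and $y'$ both preserve $\mathfrak h$. Their product is a transvection, which acts on $\mathfrak g$ with positive eigenvalues and is diagonalizable. Its real powers thus also preserve $\mathfrak h$, and its square root takes $Hy$ to $Hy'$. So $\mathfrak h$ determines $D'$ up to the action of $G$.

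Suppose now that no suitable $E$ exists. There are countably many special subvarieties. We can therefore choose transverse strongly special subvarieties $Z_n$, with non-full uniformizations, such that each proper special subvariety contains only finitely many of them. After extraction, $Z_n=\phi_{x_n}(D')$ for a fixed $D'$. Theorems 2.6 and 6.1 then give a contradiction.

For the last assertion, $f^{-1}(Z)$ is the image of $X\times_SD'$, which is irreducible by (1.4). ∎

**Corollary 6.4.** – *Let $S$ be a connected Shimura variety attached to a rational quadratic space of signature $(2,n)$, with $n\ge3$, and let $f:X\to S$ be a genuinely ramified cover. All but finitely many irreducible Noether–Lefschetz divisors of $S$ have an irreducible inverse image in $X$.*

**Proof.** The domain $D$ is irreducible. The divisor attached to a negative vector $\lambda$ is defined by the semisimple group $\mathrm{SO}(\lambda^\perp)$. This group preserves no non-zero isotropic subspace, so the divisor is strongly special. Finally, $E$ contains only finitely many divisors. ∎

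**Corollary 6.5.** – *Let $R\in\mathbf C[x,y,t]$ be such that $R(j(\tau),j(\tau'),t)$ is irreducible over the field of meromorphic functions on $\mathbf H^2$. For all large $N$, the polynomial $R(j(\tau),j(N\tau),t)$ is irreducible over the field of meromorphic functions on $\mathbf H$, hence over the function field of $X_0(N)$.*

**Proof.** Take $S=(\Gamma(3)\backslash\mathbf H)^2$. Let $U$ be the open set where the leading coefficient and the discriminant of $R$ do not vanish, and let $P$ be the splitting cover. The hypothesis says that $I$ is transitive on the roots.

The images of the maps $\tau\mapsto(\tau,N\tau)$ are distinct, transverse, strongly special curves. By corollary 6.3, these maps are full for large $N$, so their monodromy is transitive on the roots. ∎

**7. Conjecture**

One would like to replace the cover $X$ by a variety that does not dominate $S$. We state this for ball quotients, where the tangent spaces impose no obstruction.

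**Conjecture 7.1.** *Let $D$ be a ball. Let $V$ be a normal irreducible variety with a finite morphism to $S$ that is surjective on fundamental groups. Let $u:W\to S$ be a generic morphism with finite fibres, and assume that $\dim V+\dim W>\dim S$. Then there is a proper closed subset $E\subset V\times W$ such that, for all but finitely many cosets $\Gamma\gamma$, exactly one irreducible component of $V\times_SW_\gamma$ does not map into $E$.*

When $\dim V=\dim S$, theorem 4.1 shows that the whole fibre product is irreducible for almost all $\gamma$. In general, it is at least non-empty for almost all $\gamma$, even if $\dim V+\dim W=\dim S$. To see this, consider the points $x\in M$ for which $\phi_x$ meets the smooth locus of the image of $V$ transversally at some point. They form an open $\Delta$-invariant set. This set is non-empty, because $K_y$ acts on $T_yD$ through the full unitary group. Its complement is finite by theorem 2.1.

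The proof of proposition 3.1 does not give irreducibility here. It uses the fact that the components over a translate are the orbits of a subgroup of one fixed finite group, and this fails when $V$ does not dominate $S$.
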